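\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

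\title{An Embedding Theorem for\\ Cartesian Reverse Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cartesian reverse differential categories axiomatise the reverse derivative used in backpropagation. Their linear counterparts, monoidal reverse differential categories, are self-dual compact closed, and this requirement has made examples scarce. We prove that a small Cartesian reverse differential category over a commutative ring embeds into the coKleisli category of a monoidal reverse differential category if and only if it satisfies one second order identity, the stable rule. In particular, there is a monoidal reverse differential category which contains the Euclidean spaces as a full subcategory and whose coKleisli category contains all smooth functions. The proof starts from the Fa\`a di Bruno construction and rests on a completion theorem: the dualisable objects of a differential category with negatives, together with the smooth maps between them, lie in a compact closed differential category in which every object $\oc A$ is self-dual.
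\end{abstract}

\tableofcontents

\section{Introduction}

Differentiation has two standard categorical descriptions. A Cartesian differential category \cite{BCS09} takes smooth maps as primitive and equips them with a derivative $\D$. A differential category \cite{BCS06} takes linear maps and a tensor product as primitive, and recovers smooth maps as the coKleisli maps $\oc A\to B$ of a comonad. The passage from the first description to the second goes through \emph{cofree} Cartesian differential categories, which were constructed by Cockett and Seely from Fa\`a di Bruno's formula \cite{CS11} and characterised by Lemay \cite{Lem22}. Garner and Lemay identified the cofree category over modules as a coKleisli category, and went on to embed every small Cartesian differential category into the coKleisli category of a differential category \cite[Proposition 4.9 \& Theorem 8.7]{GL21}.

Reverse differentiation also has two descriptions: Cartesian reverse differential categories \cite{RDC}, and the monoidal reverse differential categories of Cruttwell, Gallagher, Lemay, and Pronk \cite{MRDC}. Here the two have seemed much further apart. A monoidal reverse differential category is \emph{self-dual compact closed}, so each $\oc A$ must behave like a finite-dimensional inner product space, although it plays the role of a space of distributions on $A$. Lemay showed that finite-dimensional Hilbert spaces carry no non-trivial differential structure, and traced the problem to the combination of negatives and characteristic zero \cite{Lem20}. The shortage of examples is discussed in \cite[Section 4.4]{MRDC}, where it is circumvented by giving up compact closure and restricting to those objects which happen to be self-dual. As far as we know, no monoidal reverse differential category was known to account even for the smooth functions $\mathbb{R}^n\to\mathbb{R}^m$.

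This paper determines exactly which Cartesian reverse differential categories with negatives arise inside monoidal ones. A small Cartesian reverse differential category over a commutative ring embeds into the coKleisli category of a monoidal reverse differential category if and only if it is \emph{stable} (Theorem \ref{thm:main}). Stability (Definition \ref{def:stable}) is a single identity between second derivatives. It holds for smooth functions and for polynomials, but does not follow from the axioms (Example \ref{ex:stable}). We take the idea and the name from Biggin and Lemay's work on the reverse Fa\`a di Bruno formula \cite{BL25}. Thus equations in any such stable category may be proved with the string diagrams of \cite{MRDC}, including cups, caps, and traces on the objects $\oc A$.

Most of the work lies in a completion theorem (Theorem \ref{thm:completion}). Given a differential category with negatives, we enlarge its category of dualisable objects to a compact closed differential category, without changing the linear maps between those objects and without identifying any smooth maps. Moreover, we can make every $\oc A$ self-dual. In particular, finite-dimensional vector spaces over any field form a \emph{full} subcategory of a monoidal reverse differential category, whose coKleisli category contains the cofree Cartesian differential category over them (Example \ref{ex:models}).

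The construction is suggested by the obstruction. In a differential category the identity of $\oc I$ is a commutator, so in the presence of duals and negatives $\oc I$ must have dimension zero. We therefore arrange that \emph{every} differential operator on $\oc A$ has trace zero. The modality is built in stages, each with three steps. We extend it to the objects created at the previous stage, allowing its values to be presheaves (Section \ref{sec:coalg}). We adjoin duals for those values, declaring the new feedback loops to be zero (Section \ref{sec:duals}). Finally, we thicken each new value by a square-zero summand so large that an Eilenberg swindle makes the result self-dual (Section \ref{sec:selfdual}). Setting loops to zero is familiar from wheeled PROPs and modular operads \cite{MMS,GK}, and our method of imposing relations is the universal construction of \cite{BHMV}. The point is to carry these out compatibly with a non-linear comonad that acts on its own values.

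Three features distinguish our theorem from the forward one. The embedding is faithful but not full, and fullness is impossible in general (Remark \ref{rem:full}). The modality does not have the Seely isomorphisms, which are not among the axioms of a monoidal reverse differential category: indeed $\oc 0$ has dimension zero. Lastly, the swindle uses subtraction, and we do not treat semirings.

\section{Reverse Differential Categories}\label{sec:background}

This section recalls the two kinds of reverse differential category and isolates the identity which relates them. Throughout, $k$ is a commutative ring. For Cartesian $k$-differential categories and their higher derivatives $\partial^n$ we follow \cite[Section 2]{Lem22}. We write maps as terms with variables, and $\D_xh(u)$ is the partial derivative of $h$ in the variable $x$ and the direction $u$. By \emph{linear in $x$} we always mean that $\D_xh(u)=h[u/x]$. We use the following equivalent form of the definition in \cite{RDC}.

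\begin{definition}\cite[Theorem 41]{RDC}
A \textbf{Cartesian $k$-reverse differential category} is a Cartesian $k$-differential category in which each map $t:\Gamma\times A\to B$ linear in $A$ has a \textbf{transpose} $t^\dagger:\Gamma\times B\to A$ linear in $B$. Transposition is $k$-linear and involutive, reverses composition in the linear variable, commutes with substitution in $\Gamma$, and sends projections to injections. The \textbf{reverse derivative} of $f:A\to B$ is $\R[f]=\D[f]^\dagger:A\times B\to A$.
\end{definition}

We write $\R_xh(b)$ for the transpose of $\D_xh(u)$ in $u$. An \textbf{embedding} is a faithful functor which preserves the $k$-module structure, finite products (up to the canonical isomorphisms), $\D$, and $\R$.

\begin{definition}\label{def:stable}(cf.\ \cite{BL25})
A Cartesian $k$-reverse differential category is \textbf{stable} if, for every map $f$,
\[\R_x\big(\D[f](x,a)\big)(b)=\R_x\big(\R[f](x,b)\big)(a).\]
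\end{definition}

\begin{example}\label{ex:stable}
The usual examples are stable, but stability is not automatic.
\begin{enumerate}[(i)]
\item In the category $\mathsf{SMOOTH}$ of smooth functions between Euclidean spaces, both sides are the gradient in $x$ of $\langle \D[f](x,a),b\rangle$. The same holds for polynomials.
\item Take the Cartesian $k$-differential category of tuples of polynomials with no constant term, modulo terms of degree at least $3$. A map linear in $a$ has the form $T(\gamma)a$, where $T$ is a matrix of polynomials modulo terms of degree at least $2$. Define its transpose using the matrix $T(-\gamma)^{\mathsf T}$. This commutes with substitution, since only the linear part of a substituted map matters, and the other axioms are clear. For $f(x)=x^2$ we get $\D[f]=2xa$ and $\R[f]=-2xb$. The two sides of Definition \ref{def:stable} are $-2ab$ and $2ab$, so stability fails when $4\neq0$ in $k$.
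\end{enumerate}
\end{example}

On the monoidal side we suppress associators and unitors, and write $I$ for the unit and $\sigma$ for the symmetry. We need modalities which are defined only on some objects, so we present them as relative comonads \cite{ACU}.

\begin{definition}\label{def:partial}
Let $M$ be a collection of objects in a $k$-linear symmetric monoidal category $\V$. A \textbf{partial differential modality} on $M$ in $\V$ assigns to each $B\in M$ a cocommutative comonoid $(\oc B,\Delta,\e)$ with maps $\varepsilon:\oc B\to B$ and $\dd:\oc B\otimes B\to\oc B$, and to each $f:\oc B\to B'$ with $B,B'\in M$ a comonoid map $f^!:\oc B\to\oc B'$, such that:
\begin{enumerate}[{\bf [PD.1]}]
\item $\varepsilon^!=1$, $\varepsilon\circ f^!=f$, and $g^!\circ f^!=(g\circ f^!)^!$;
\item $\e\circ\dd=0$ and $\varepsilon\circ\dd=\e\otimes1$;
\item $\Delta\circ\dd=(1\otimes\dd)\circ(\Delta\otimes1)+(\dd\otimes1)\circ(1\otimes\sigma)\circ(\Delta\otimes1)$;
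\item $f^!\circ\dd=\dd\circ(f^!\otimes(f\circ\dd))\circ(\Delta\otimes1)$;
\item $\dd\circ(\dd\otimes1)=\dd\circ(\dd\otimes1)\circ(1\otimes\sigma)$.
\end{enumerate}
Its \textbf{coKleisli category} $\Kl(\oc)$ has objects $M$, maps $f:\oc B\to B'$, and composition $g\circ f^!$.
\end{definition}

When $M$ contains every object, this is a \textbf{differential modality} in the usual sense \cite{BCS06,BCLS}, and $\V$ is a \textbf{differential category}. Indeed, put $\oc\phi=(\phi\circ\varepsilon)^!$ and $\delta=(1_{\oc B})^!$. Then \textbf{[PD.4]} for $f=\phi\circ\varepsilon$ is the naturality of $\dd$, for $f=1_{\oc B}$ it is the chain rule, and these two cases imply the general one.

A \textbf{self-duality} on $A$ is a map $\cup:A\otimes A\to I$ with $\cup\circ\sigma=\cup$ which exhibits $A$ as its own dual. Given self-dualities on $A$ and $B$, each $\phi:C\otimes A\to B$ has a transpose $\phi^{\mathsf T}:C\otimes B\to A$. When $M$ is closed under biproducts, put $\chi=(\oc\pi_0\otimes(\pi_1\circ\varepsilon))\circ\Delta:\oc(A\oplus B)\to\oc A\otimes B$, and for $f:\oc A\to B$ put
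\begin{equation}\label{eq:DR}
\D[f]=f\circ\dd\circ\chi,\qquad \R[f]=(f\circ\dd)^{\mathsf T}\circ\chi,
\end{equation}
the latter whenever $A$ and $B$ are given self-dualities.

\begin{definition}\cite[Section 4]{MRDC}
A \textbf{monoidal reverse differential category} is a differential category with a chosen self-duality on each object. We always assume that it is $k$-linear and has finite biproducts, which carry the orthogonal sum of the self-dualities.
\end{definition}

In \cite{MRDC} this structure is also presented by a reverse deriving transformation $\oc A\otimes\oc A\to A$, the transpose of $\dd$. It is shown there that \eqref{eq:DR} makes $\Kl(\oc)$ a Cartesian reverse differential category, in which $(\phi\circ\chi)^\dagger=\phi^{\mathsf T}\circ\chi$.

\begin{lemma}\label{lem:necessary}
The coKleisli category of a monoidal reverse differential category is stable.
\end{lemma}
\begin{proof}
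Let $t(x,a)$ be the coKleisli map $\phi\circ\chi$, where $\phi:\oc A\otimes A'\to B$. Its partial derivative in $x$ is represented in the same way by $\phi\circ(\dd\otimes1)$. So $\R_xt$ is represented by the map obtained from
\[\cup_B\circ\big((\phi\circ(\dd\otimes1))\otimes1\big):\oc A\otimes A\otimes A'\otimes B\to I\]
by turning the input $A$ into an output. Replacing $\phi$ by $\phi^{\mathsf T}$ only exchanges the inputs $A'$ and $B$ of this map. Now take $\phi=f\circ\dd$.
\end{proof}

For the constructions below, a \textbf{tensor category} is a $k$-linear symmetric monoidal category with finite biproducts and split idempotents. It is \textbf{compact} if every object $A$ has a dual $A^*$. An \textbf{extension} $\LL\subseteq\V$ is a full and faithful $k$-linear strong symmetric monoidal functor between tensor categories, which we regard as an inclusion. For small $\LL$, the Yoneda embedding $\LL\subseteq\widehat\LL$ into $k$-linear presheaves under Day convolution is an extension, and $\widehat\LL$ is cocomplete and closed.

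\section{Extending and Twisting Partial Modalities}\label{sec:coalg}

Here we give two ways of producing a new partial differential modality from an old one. Both come from the fact that coalgebras have square-zero extensions, which for total modalities is dual to a construction in \cite{BLO}.

\begin{definition}
A \textbf{coalgebra} for a partial differential modality on $M$ is a cocommutative comonoid $C$ together with, for each $x:C\to B$ with $B\in M$, a comonoid map $x^!:C\to\oc B$, such that $\varepsilon\circ x^!=x$ and $f^!\circ x^!=(f\circ x^!)^!$. A \textbf{coalgebra morphism} is a comonoid map $u$ such that $(x\circ u)^!=x^!\circ u$ for all $x$.
\end{definition}

Each $\oc B$ is a coalgebra, and $x^!$ is the unique coalgebra morphism with $\varepsilon\circ x^!=x$. For an object $A$, let $\W A=I\oplus A$ be the comonoid in which $I$ is grouplike and $A$ is primitive. Put
\[C[A]=C\otimes\W A=C\oplus(C\otimes A),\]
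and write maps out of $C[A]$ as pairs. For $u:C\otimes A\to\oc B$ and $v:C\otimes A'\to B$, let $u\cdot v:C\otimes A\otimes A'\to\oc B$ be the map which copies $C$, applies $u\otimes v$, and then applies $\dd$. Thus \textbf{[PD.4]} reads $f^!\circ\dd=f^!\cdot(f\circ\dd)$.

\begin{lemma}\label{lem:square}
If $C$ is a coalgebra, then so is $C[A]$, with
\begin{equation}\label{eq:ext}
(x,v)^!=(x^!,\;x^!\cdot v).
\end{equation}
Furthermore, the following are coalgebra morphisms:
\begin{enumerate}[(i)]
\item the inclusion $C\to C[A]$;
\item $u[v]=u\oplus((u\otimes v)\circ(\Delta\otimes1)):C[A]\to C'[A']$, for any coalgebra morphism $u:C\to C'$ and any map $v:C\otimes A\to A'$;
\item the symmetry $C[A][A']\to C[A'][A]$ and the diagonal $C[A]\to C[A][A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map \eqref{eq:ext} preserves the counit and the comultiplication by \textbf{[PD.2]} and \textbf{[PD.3]}. Its composite with $\varepsilon$ is $(x,v)$ by \textbf{[PD.2]}. By \textbf{[PD.4]} we have $f^!\circ(x^!\cdot v)=(f\circ x^!)^!\cdot(f\circ(x^!\cdot v))$, which is the remaining axiom. Parts (i) and (ii) follow by substituting into \eqref{eq:ext}. For (iii), a map $C[A][A']\to B$ has four components, and applying \eqref{eq:ext} twice gives
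\begin{equation}\label{eq:ext2}
(x,v,v',w)^!=\big(x^!,\;x^!\cdot v,\;x^!\cdot v',\;(x^!\cdot v)\cdot v'+x^!\cdot w\big).
\end{equation}
This is compatible with the symmetry by \textbf{[PD.5]}. Precomposition with the diagonal sends $(x,v,v',w)$ to $(x,v+v')$, and $x^!\cdot v$ is additive in $v$.
\end{proof}

\begin{proposition}\label{prop:extend}
Every partial differential modality on $M$ in a small tensor category $\LL$ extends to a partial differential modality on all the objects of $\LL$ in $\widehat\LL$.
\end{proposition}
\begin{proof}
For $B\in\LL$, consider the small category of pairs $(C,x)$, where $C$ is a coalgebra in $\LL$ and $x:C\to B$ is a map. Let $\oc B$ be the colimit in $\widehat\LL$ of the objects $C$, with coprojections $x^!$. So $(x\circ u)^!=x^!\circ u$ for every coalgebra morphism $u$. If $B\in M$, this category has a terminal object, and we recover the given $\oc B$ and $x^!$. Tensoring preserves colimits, so maps out of $\oc B\otimes A$ can be defined and compared on the coprojections.

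As a colimit of cocommutative comonoids, $\oc B$ is a cocommutative comonoid and the $x^!$ are comonoid maps. Define $\varepsilon$ and $f^!$ by $\varepsilon\circ x^!=x$ and $f^!\circ x^!=(f\circ x^!)^!$. Then $f^!$ is a comonoid map and \textbf{[PD.1]} holds. Define $\dd\circ(x^!\otimes1)$ to be the second component of $y^!$, where $y=(x,\e\otimes1):C[B]\to B$. This is compatible with morphisms of pairs by Lemma \ref{lem:square}.(ii), and agrees with the given $\dd$ when $B\in M$. Since $(x,v)=y\circ1[v]$, parts (i) and (ii) of that lemma show that \eqref{eq:ext} holds for every $B\in\LL$. Hence so does \eqref{eq:ext2}.

Now \textbf{[PD.2]} and \textbf{[PD.3]} say that $y^!$ is a comonoid map with $\varepsilon\circ y^!=y$. Expanding $f^!\circ y^!=(f\circ y^!)^!$ by \eqref{eq:ext} gives \textbf{[PD.4]}. Finally, $(x,\e\otimes1,\e\otimes1,0):C[B][B]\to B$ is invariant under the symmetry. By Lemma \ref{lem:square}.(iii) so is its coprojection, and by \eqref{eq:ext2} this is \textbf{[PD.5]}.
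\end{proof}

The second construction enlarges $\oc B$ using a functor which need not be additive.

\begin{proposition}\label{prop:twist}
Let $\oc$ be a partial differential modality on $M$ in a tensor category $\LL$, and let $\G:\Kl(\oc)\to\LL$ be any functor. Then $\oc_\G B=(\oc B)[\G B]$ is a partial differential modality on $M$, called the \textbf{twist} of $\oc$ by $\G$. It has $\varepsilon_\G=(\varepsilon,0)$, its map $\dd_\G$ acts by $\dd$ on the factor $\oc B$, and it sends $f=(f_0,f_1):\oc_\G B\to B'$ to
\begin{equation}\label{eq:twist}
f^\sharp=\begin{pmatrix}f_0^!& f_0^!\cdot f_1\\ 0& f_0^!\otimes\G(f_0)\end{pmatrix}.
\end{equation}
Furthermore, $f\mapsto(f,0)$ is a faithful functor $\Kl(\oc)\to\Kl(\oc_\G)$ which preserves the $k$-module structure, the maps $\phi\circ\varepsilon$, and the operations \eqref{eq:DR}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:square}, $\oc_\G B$ is a coalgebra for $\oc$, so we have $f^!:\oc_\G B\to\oc B'$. The tensor product is the product of cocommutative comonoids, and $f^\sharp$ is the comonoid map whose components are $f^!$ and $\e\otimes\W\G(f_0)$. It is also the diagonal followed by $f^![\e\otimes\G(f_0)]$, so it is a coalgebra morphism. Thus $g^!\circ f^\sharp=(g\circ f^\sharp)^!$. Since $(g\circ f^\sharp)_0=g_0\circ f_0^!$ and $\G$ is a functor, we obtain $g^\sharp\circ f^\sharp=(g\circ f^\sharp)^\sharp$. The rest of \textbf{[PD.1]} is clear, while \textbf{[PD.2]}, \textbf{[PD.3]}, and \textbf{[PD.5]} are inherited from $\oc$.

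For \textbf{[PD.4]}, note that $(1,\dd)=(\varepsilon,\e\otimes1)^!:(\oc B)[B]\to\oc B$ is a coalgebra morphism. By Lemma \ref{lem:square}.(ii) and (iii), so is $(1,\dd_\G):(\oc_\G B)[B]\to\oc_\G B$. Hence $f^!\circ(1,\dd_\G)=(f,f\circ\dd_\G)^!$, that is, $f^!\circ\dd_\G=f^!\cdot(f\circ\dd_\G)$. The map $\dd_\G$ commutes with copying the factor $\W\G B$. Making such a copy and applying $\W\G(f_0)$ to it turns this equation into \textbf{[PD.4]} for $f^\sharp$.

Finally, the projection $\oc_\G B\to\oc B$ is a split epimorphism of comonoids which commutes with $\varepsilon$ and $\dd$ and intertwines $(f,0)^\sharp$ with $f^!$. This gives the last statement.
\end{proof}

\section{Adjoining Duals}\label{sec:duals}

The purpose of this section is to make the objects $\oc B$ dualisable without creating new coKleisli maps. We prove a general statement, since it will be needed twice. Fix an extension $\LL\subseteq\V$ with $\LL$ small and compact. For $A\in\LL$ we identify maps $C\otimes A\to Y$ in $\V$ with maps $C\to Y\otimes A^*$.

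\begin{definition}
A \textbf{system} consists of a set of \textbf{strands}, each labelled by an object of $\V$, and a set of \textbf{nodes}. A node is a map $C\to C_1\otimes\dots\otimes C_n\otimes A$, where $C$ is a strand (the \textbf{root}), the $C_i$ are strands (the \textbf{leaves}), and $A\in\LL$ (the \textbf{coefficient}). Every map $C\to A$ is required to be a node with no leaves.

A \textbf{tree} is a formal composite obtained from a single strand by repeatedly attaching the root of a node to a leaf, then ordering the leaves, and then applying a map of $\LL$ to the tensor product of the coefficients. Every tree has a value in $\V$. A \textbf{loop} on $C$ is a tree with root $C$ and a chosen leaf which is again $C$. When $C$ is dualisable, the \textbf{trace} of the loop is the partial trace joining that leaf to the root.
\end{definition}

\begin{proposition}\label{prop:duals}
Suppose that the strands of a system are divided into \textbf{old} and \textbf{new}, that the old strands are labelled by objects of $\LL$, and that every loop on an old strand has trace zero. Then there is a small compact extension $\LL\subseteq\LL'$, with an interpretation of each strand as an object and each node as a map, such that:
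\begin{enumerate}[(i)]
\item old strands, and nodes involving only old strands, are interpreted as themselves;
\item for each strand $C$ and $A\in\LL$, the interpretation of nodes is a bijection $\V(C,A)\cong\LL'(C,A)$;
\item every linear relation in $\V$ between trees with the same root and leaves holds in $\LL'$;
\item every loop has trace zero in $\LL'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider string diagrams in which directed cycles are allowed. Wires are labelled by objects of $\LL$ or by new strands, an old strand counting as an object of $\LL$. Vertices are labelled by nodes or by maps between tensor products of objects of $\LL$. Linear combinations of such diagrams form a $k$-linear traced symmetric monoidal category \cite{JSV,Sel}. A \emph{new cycle} is a directed cycle, possibly without vertices, all of whose wires are new strands.

Define the value $\val{D}$ in $\V$ of a diagram $D$ as follows. If $D$ has a new cycle, then $\val D=0$. Otherwise, cut wires labelled in $\LL$ until $D$ is acyclic, evaluate in $\V$, and close the cuts by partial traces. Further cuts do not change the result, so it is well defined. Extend $\val-$ linearly. We make two observations.

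\smallskip
\noindent(A) Suppose that $D$ has a cycle of strands which enters each of its vertices at the root and exits at a leaf. Then $\val D=0$. Indeed, we may assume that $D$ has no new cycle, so this cycle contains an old strand $C$. Cutting there, its nodes form a loop on $C$. These nodes have no inputs except along the cycle, so $\val D$ is computed by composing the trace of this loop with the rest of the diagram. That trace is zero.

\smallskip
\noindent(B) Let $D$ be a linear combination of diagrams with at most one new input, and suppose that $\val D=0$. Let $E$ be a diagram with a hole of the shape of $D$, in which no directed path of new wires leads from the hole back to itself. Then $\val{E[D]}=0$. Indeed, we may discard the terms of $D$ which have a new cycle, and assume that $E$ has none. After cutting all its wires labelled in $\LL$, the diagram $E$ is acyclic with the hole regarded as a vertex. So $\val{E[D]}$ is a linear function of $\val D$.

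\smallskip
Call $D$ \emph{null} if $\val{E[D]}=0$ for every $E$. Null combinations form an ideal for composition, tensor product, and trace, so the quotient $\mathbb T$ is a $k$-linear traced symmetric monoidal category. By (B), a combination with no new output and at most one new input is null if and only if its value is zero. Each possible value is itself the label of a vertex. Therefore $\LL\to\mathbb T$ is a full and faithful strong symmetric monoidal functor, and (i) and (ii) hold in $\mathbb T$.

For (iii), let $D$ be a combination of trees with value zero, and consider $E[D]$. If a path of new wires in $E$ leads from a leaf of the hole to its root, then every term of $E[D]$ has value zero by (A), because in each tree there is a path of strands from the root to that leaf. If there is no such path, (B) applies. So $D$ is null. The trace of a loop is null by (A), which gives (iv).

Finally, $\mathbb T$ embeds fully and faithfully, preserving traces, into the $k$-linear compact closed category $\mathrm{Int}(\mathbb T)$ \cite{JSV}. Let $\LL'$ be its completion under biproducts and splitting of idempotents.
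\end{proof}

\begin{definition}
The \textbf{standard system} of a partial differential modality on $M$ has one strand $\oc B$ for each $B\in M$. Its nodes are the maps $\Delta$, $\dd$, and $f^!$, together with all nodes without leaves. A partial differential modality in a small compact tensor category is \textbf{traceless} if every loop of its standard system has trace zero.
\end{definition}

The leafless nodes of a loop, and the final map on its coefficients, can be applied after taking the trace. So it suffices to check composites of $\Delta$, $\dd$, and $f^!$. In particular, a traceless modality remains traceless in any compact extension.

\begin{corollary}\label{cor:duals}
Let $\oc$ be a partial differential modality in $\V$ on all the objects of $\LL$. Suppose that its restriction to a subset $M$ takes values in $\LL$ and is traceless. Then this restriction extends to a traceless partial differential modality on all the objects of $\LL$ in a small compact extension $\LL'$. The coKleisli category, with its $k$-module structure and the operations \eqref{eq:DR}, is the same in $\LL'$ as in $\V$.
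\end{corollary}
\begin{proof}
Take the standard system, with $\oc B$ old when $B\in M$. Let $\dd^n:\oc B\otimes B^{\otimes n}\to\oc B$ be the iterate of $\dd$. For $x:\oc B_0\to B$ with $B_0\in M$, put $s_{x,n}=\dd^n\circ(x^!\otimes1)$. We claim that the value of a tree with old root is a sum of maps of the following form: a tree using only old strands, followed by one map $s_{x,n}$ for each new leaf of the given tree.

We argue by induction on the number of nodes. Attaching a node to an old leaf clearly preserves this form, so consider attaching a node after $s_{x,n}$. The node $\dd$ gives $s_{x,n+1}$, and a leafless node gives a leafless node with root $\oc B_0$. For the others, induction on $n$ using \textbf{[PD.3]} and \textbf{[PD.4]} gives the higher Leibniz and Fa\`a di Bruno rules. Up to permutations of tensor factors, these have the shape
\[\Delta\circ s_{x,n}=\sum(s_{x,i}\otimes s_{x,n-i})\circ(\Delta\otimes1),\qquad
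g^!\circ s_{x,n}=\sum s_{g\circ x^!,\,m}\circ(1\otimes\psi)\circ(\Delta\otimes1),\]
where $g:\oc B\to B'$ and the $\psi:\oc B_0\otimes B^{\otimes n}\to B'^{\otimes m}$ are maps of $\LL$. If $B'\in M$, the second expression uses only old strands. This proves the claim.

By the claim and the hypothesis on $M$, every loop on an old strand has trace zero, so Proposition \ref{prop:duals} applies. By (ii), $f^!$ is defined for every $f:\oc B\to B'$ in $\LL'$. The comonoid laws, the statement that $f^!$ is a comonoid map, the five axioms, and the formulas \eqref{eq:DR} are all relations between trees, so they transfer by (iii). The modality extends the old one by (i), and is traceless by (iv).
\end{proof}

\section{Self-Duality}\label{sec:selfdual}

We cannot simply adjoin an isomorphism $\oc B\cong(\oc B)^*$: it would create new maps $f$ out of $\oc B$, for which $f^!$ would be undefined. In this section we obtain self-duality from a twist instead. The new maps are then provided for by Proposition \ref{prop:twist}.

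\begin{definition}
An object of a compact tensor category is \textbf{hyperbolic} if it is isomorphic to $Y\oplus Y^*$ for some $Y$. For an idempotent $p$ of $\Kl(\oc)$, let $H_p$ be the image of $p^!$. The partial differential modality $\oc$ is \textbf{hyperbolic} if every $H_p$ is hyperbolic.
\end{definition}

A hyperbolic object has a self-duality, given by evaluation between its two summands. Idempotents are included because an object added at a later stage may be a retract of an earlier one, in which case its $\oc$ is already determined.

Fix a traceless partial differential modality on $M'$ in a small compact tensor category $\LL$, with $0\in M'$. Let $\K$ be the category of \emph{differential operators}. Its objects are pairs $(B,A)$ with $B\in M'$ and $A\in\LL$. Its maps are the maps $\oc B\otimes A\to\oc B'\otimes A'$ which are linear combinations of trees of the standard system with root $\oc B$ and single leaf $\oc B'$. We abbreviate $(B,I)$ to $\oc B$.

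Choose an infinite cardinal $\kappa$ bounding the number of maps of $\LL$. Let $\K^\oplus$ be the category of families of objects of $\K$ indexed by subsets of $\kappa$. Its maps are matrices with finitely many non-zero entries for each member of the domain. Let $\overline\K$ be its idempotent completion. This is an additive category with coproducts of size at most $\kappa$, on which $\LL$ acts by $(B,A)\otimes P=(B,A\otimes P)$.

\begin{lemma}\label{lem:J}
There are a small compact extension $\LL\subseteq\LL'$ and a $k$-linear functor $\J:\overline\K\to\LL'$ which fixes the objects $\oc B$ and the maps between them, and satisfies $\J(Y\otimes P)\cong\J Y\otimes P$ for all $P\in\LL$.
\end{lemma}
\begin{proof}
Take the system in $\widehat\LL$ whose strands are the objects of $\K^\oplus$, each labelled by the corresponding coproduct. The old strands are the $\oc B$. The nodes are the maps $Y\to Y'\otimes A$ of $\K^\oplus$, together with the leafless nodes. A loop is a chain of maps of $\K^\oplus$. So the value of a loop on $\oc B$ is a map of $\K$, and it has trace zero because $\oc$ is traceless. Apply Proposition \ref{prop:duals}. By (iii), the interpretation is a $k$-linear functor on $\K^\oplus$, and by (i) it fixes the $\oc B$ and the maps between them. The identity of $Y\otimes P$ gives a node from the strand $Y\otimes P$ to the strand $Y$ with coefficient $P$, and a node in the opposite direction. By (iii) these are mutually inverse and natural in $Y$. Now extend to idempotents.
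\end{proof}

\begin{lemma}\label{lem:swindle}
Let $N\in\overline\K$ be the coproduct of $\kappa$ copies of every object of $\K$. Then:
\begin{enumerate}[(i)]
\item $Y\oplus N\cong N$ for every $Y\in\overline\K$;
\item every object of $\overline\K$ which has $N$ as a retract is isomorphic to $N$;
\item $N\otimes H_p\cong N\cong N\otimes H_p^*$ for every idempotent $p$ of $\Kl(\oc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k$ is a ring, retracts in $\overline\K$ have complements. Every $Y$ is a retract of $N$, say $N\cong Y\oplus Y'$. Writing $(-)^{(\omega)}$ for a countable copower, we get
\[N\cong N^{(\omega)}\cong Y^{(\omega)}\oplus Y'^{(\omega)}\cong Y\oplus N.\]
This proves (i), and (ii) follows by taking a complement of $N$.

For (iii), put $Z=\oc0$. The differential operators $(1\otimes0^!)\circ\Delta$ and $1\otimes\e$ exhibit $\oc B$ as a retract of $(B,Z)$. So $N$ is a retract of $N\otimes Z$, and $N\otimes Z\cong N$. By duality $Z$ is a retract of $Z\otimes Z^*\otimes Z$. Hence $N$ is a retract of $N\otimes Z\otimes Z\otimes Z^*\cong N\otimes Z^*$. Finally, let $p$ be an idempotent on $B$. As $0$ is terminal in $\Kl(\oc)$, the composite $0\to B\xrightarrow{p}B\to0$ is the identity. So $Z$ is a retract of $H_p$, and $Z^*$ is a retract of $H_p^*$. Now apply (ii).
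\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Suppose that the restriction of $\oc$ to a subset $M\subseteq M'$ is hyperbolic. Then there are a small compact extension $\LL\subseteq\LL'$ and a functor $\G:\Kl(\oc)\to\LL'$ such that $\oc_\G$ is traceless, hyperbolic, and agrees with $\oc$ on $M$.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the set of maps of $\Kl(\oc)$ which factor through an object of $M$. It is closed under composition with arbitrary maps on either side. For $B\in M'$ put
\[\G_1B=\bigoplus_{u:B'\to B,\ u\notin\mathcal I}N,\qquad \G_2B=\bigoplus_{u:B\to B',\ u\notin\mathcal I}N,\]
where $B'$ ranges over $M'$. Let $\G_1(f)$ send the summand $u$ identically to the summand $f\circ u$, or to zero if $f\circ u\in\mathcal I$. Define $\G_2(f)$ in the same way by precomposition. Then $\G_1$ is a covariant and $\G_2$ a contravariant functor into $\overline\K$, and both vanish on $\mathcal I$. If $p\notin\mathcal I$ is idempotent, then $\G_i(p)$ fixes the summand indexed by $p$. So its image is isomorphic to $N$, by Lemma \ref{lem:swindle}.(ii).

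Take $\J$ as in Lemma \ref{lem:J}, and let $\G=\J\G_1\oplus(\J\G_2)^*$. Since $\G B=0$ for $B\in M$, the twist agrees with $\oc$ on $M$. Its comultiplication, its map $\dd_\G$, and the maps \eqref{eq:twist} are linear combinations of trees for $\oc$, with the factors $\W\G B$ as coefficients. A trace over $\oc B\otimes\W\G B$ may be taken over $\oc B$ first. Hence the twist is traceless.

Let $(p,p_1)$ be an idempotent of $\Kl(\oc_\G)$. Then $p$ is an idempotent of $\Kl(\oc)$. The idempotent $E=(p,p_1)^\sharp$ is triangular, with diagonal part $E_0=p^!\oplus(p^!\otimes\G(p))$. The map $U=EE_0+(1-E)(1-E_0)$ is unitriangular, hence invertible, and $EU=UE_0$. So it suffices to show that the image of $E_0$ is hyperbolic. If $p\notin\mathcal I$, Lemmas \ref{lem:J} and \ref{lem:swindle} show that this image is
\[H_p\oplus(H_p\otimes\J N)\oplus(H_p^*\otimes\J N)^*\;\cong\;H_p\oplus\J N\oplus(\J N)^*\;\cong\;\J N\oplus(\J N)^*.\]
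The last step uses that $H_p$ is the image under $\J$ of the object $(\oc B,p^!)$ of $\overline\K$. If $p\in\mathcal I$, the image is $H_p$. Write $p=g\circ f$ in $\Kl(\oc)$, through some $B_0\in M$. Then $q=f\circ p\circ g$ is an idempotent on $B_0$, and $f\circ p$ and $p\circ g$ induce an isomorphism $H_p\cong H_q$. The latter is hyperbolic by hypothesis.
\end{proof}

\section{Compact Closed Completion}\label{sec:completion}

Iterating the three preceding sections produces a modality which is defined everywhere.

\begin{theorem}\label{thm:completion}
Let $\LL_0\subseteq\V$ be an extension, where $\LL_0$ is small and compact and $\V$ is a differential category. Let $\X_0$ be the full subcategory of the coKleisli category of $\V$ on the objects of $\LL_0$. Then there are a small compact extension $\LL_0\subseteq\LL$, a differential modality $\oc$ on $\LL$, and a faithful functor $\X_0\to\Kl(\oc)$ which is the inclusion on objects and preserves the $k$-module structure, finite products, and the operations \eqref{eq:DR}. These can be chosen to satisfy either one of the following:
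\begin{enumerate}[(i)]
\item every object $\oc B$ is hyperbolic;
\item the functor $\X_0\to\Kl(\oc)$ is full.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), we construct small compact extensions $\LL_0\subseteq\LL_1\subseteq\cdots$, with a traceless hyperbolic partial differential modality on $M_n$ in $\LL_n$, each extending the last. Here $M_0=\emptyset$, and $M_{n+1}$ is the set of objects of $\LL_n$.

Given stage $n$, first extend the modality to $M_{n+1}$ in a larger category. For $n=0$ use the given modality of $\V$, and for $n>0$ use Proposition \ref{prop:extend}. Corollary \ref{cor:duals} replaces this by a traceless modality on $M_{n+1}$ in a small compact extension of $\LL_n$. Proposition \ref{prop:hyperbolic} then gives $\LL_{n+1}$ and a twist which is traceless and hyperbolic. None of these steps changes the modality on $M_n$.

Let $\LL$ be the union of the $\LL_n$. Every object lies in some $M_n$ and all the inclusions are full, so the partial modalities combine to a differential modality on $\LL$. The required functor is obtained at the first stage, from Corollary \ref{cor:duals} and Proposition \ref{prop:twist}, and later stages do not change the coKleisli category on $M_1$. For (ii), omit the twists.
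\end{proof}

\begin{corollary}\label{cor:mrdc}
In the situation of Theorem \ref{thm:completion}, the objects of $\LL_0$ equipped with self-dualities form a full monoidal subcategory of a monoidal reverse differential category. The maps of $\X_0$ between them embed into its coKleisli category.
\end{corollary}
\begin{proof}
Take $\LL$ as in (i). Consider the category whose objects are objects of $\LL$ equipped with a self-duality, and whose maps are all the maps of $\LL$. It has tensor products and orthogonal biproducts. Choosing a self-duality on each hyperbolic object $\oc B$ equips it with a differential modality.
\end{proof}

Our applications use the modality which underlies the Fa\`a di Bruno construction. By \cite{GL25}, every cocomplete closed tensor category has a differential modality
\[\Q A=\bigoplus_{x:I\to A}\mathrm{Sym}(A),\]
in which $\dd$ is multiplication by $A$. The unit $\iota_x:I\to\Q A$ of the summand $x$ is a comonoid map, with $\varepsilon\circ\iota_x=x$ and $f^!\circ\iota_x=\iota_{f\circ\iota_x}$. Put $\iota_{x,n}=\dd^n\circ(\iota_x\otimes1)$. A map $f:\Q A\to B$ is the same as a family of symmetric maps $f_{x,n}=f\circ\iota_{x,n}:A^{\otimes n}\to B$, its \emph{components}. By \textbf{[PD.3]} and \textbf{[PD.4]}, components compose according to Fa\`a di Bruno's formula.

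\begin{example}\label{ex:models}
Let $k$ be a field and let $\LL_0$ be a skeleton of the finite-dimensional vector spaces.
\begin{enumerate}[(i)]
\item Take $\V$ to be all vector spaces, with the modality $\Q$. Then $\X_0$ is the cofree Cartesian $k$-differential category over finite-dimensional spaces and arbitrary functions \cite{GL21,Lem22}. So this category embeds into the coKleisli category of a monoidal reverse differential category whose scalars are exactly $k$.
\item For $k=\mathbb R$, sending a smooth function to its derivatives at all points embeds $\mathsf{SMOOTH}$ into $\X_0$. With the Euclidean inner products, the operation $\R$ of \eqref{eq:DR} is multiplication by the transposed Jacobian. Thus ordinary reverse differentiation of smooth functions takes place in a monoidal reverse differential category with scalars $\mathbb R$.
\item Take $\V$ to be the opposite of the category of real vector spaces, with the free $C^\infty$-ring modality \cite{CLL}. Then $\X_0$ is $\mathsf{SMOOTH}$. By Theorem \ref{thm:completion}.(ii), $\mathsf{SMOOTH}$ is a \emph{full} subcategory of the coKleisli category of a compact closed differential category.
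\end{enumerate}
\end{example}

\section{The Embedding Theorem}\label{sec:embedding}

It remains to find, for an arbitrary stable $\X$, a compact category to play the role of the Euclidean spaces. We build it from the multilinear maps of $\X$. Stability is what allows their inputs and output to be treated alike.

\begin{lemma}\label{lem:cyclic}
In a stable Cartesian $k$-reverse differential category the following hold, with further variables allowed as parameters.
\begin{enumerate}[(i)]
\item If $t(x,a)$ is linear in $a$, then $\R_x(t(x,a))(b)=\R_x(t^\dagger(x,b))(a)$.
\item Transposition in $a$ commutes with $\D_x$.
\item Let $t_0$ take values in $A_0$ and be linear in each of $a_1,\dots,a_n$. Let $t_i$ be its transpose in $a_i$, with new variable $a_0$. Then for all distinct $i,j\in\{0,\dots,n\}$, the map $t_i$ is linear in $a_j$ and its transpose in $a_j$ is $t_j$.
\end{enumerate}
\end{lemma}
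\begin{proof}
For (i), apply stability to $f=t$, at the point $y=(x,a')$ and in the direction $(0,a)$. On the left we have $\D[t](y,(0,a))=t(x,a)$. On the right, since injections are transposes of projections,
\[\R_y\big(\R[t](y,b)\big)(0,a)=\R_y\big(\pi_1\R[t](y,b)\big)(a)=\R_y\big(t^\dagger(x,b)\big)(a).\]
Now take the component corresponding to $x$. Parameters may be included in $x$ and discarded in the same way.

For (ii), put $s(u,a)=\D_x(t(x,a))(u)$ and $s'(u,b)=\D_x(t^\dagger(x,b))(u)$. The map $s$ is linear in $u$, and by symmetry of mixed partial derivatives it is linear in $a$. Let $w(a,b)$ be the common value in (i). Then $w(a,-)$ is the transpose of $s(-,a)$, and $w(-,b)$ is the transpose of $s'(-,b)$. In particular $w$ is linear in $a$. Apply (i) to $s$, with $u$ as the linear variable and $a$ in place of $x$, to get $\R_a(s(u,a))(b)=\R_a(w(a,b))(u)$. By linearity in $a$, the left side is $s(u,-)^\dagger(b)$ and the right side is $w(-,b)^\dagger(u)=s'(u,b)$.

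In (iii), the cases $i=0$ and $j=0$ hold by definition and involutivity. Otherwise $t_i$ is linear in $a_j$ by (ii), and (i) with $x=a_j$ and $a=a_i$ says that $t_0$ and $t_i$ have the same transpose in $a_j$.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $\X$ be a small stable Cartesian $k$-reverse differential category and let $\Gamma\in\X$. There is a small compact tensor category $\LL_\Gamma$, containing each object of $\X$ with a self-duality, such that:
\begin{enumerate}[(i)]
\item maps $\Gamma\times A_1\times\dots\times A_n\to B$ linear in each $A_i$ give maps $A_1\otimes\dots\otimes A_n\to B$, compatibly with identities, linear combinations, permutations, substitution, and transposition;
\item for $n=0$ this is a bijection $\X(\Gamma,B)\cong\LL_\Gamma(I,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{form} on a non-empty finite family $(A_i)_{i\in S}$ is a family of maps $t_i:\Gamma\times\prod_{j\neq i}A_j\to A_i$, such that $t_i$ is linear in each $a_j$ with transpose $t_j$. Forms make up a $k$-module. By Lemma \ref{lem:cyclic}.(iii), every multilinear map is a component of a unique form.

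Let $t$ and $t'$ be forms on $S\sqcup\{p\}$ and $S'\sqcup\{p\}$, with $S\sqcup S'$ non-empty. Their \emph{contraction} has components $t_i[t'_p/a_p]$ for $i\in S$ and $t'_j[t_p/a_p]$ for $j\in S'$. It is a form: for two indices on the same side this is because transposition commutes with substitution, and for indices on opposite sides because it reverses composition. More generally, a tree of forms with at least one free index can be contracted. The order does not matter, since the component at $i$ is found by rooting the tree at $i$ and substituting.

Consider the category whose objects are finite lists of objects of $\X$. The module of maps between two lists is the direct sum, over all partitions of the disjoint union of their entries, of the tensor product of the modules of forms on the blocks. To compose, form the graph whose vertices are the blocks and whose edges are the entries of the middle list. If it has a cycle, or a component with no free index, the composite is zero. Otherwise contract each component. Composition is associative, because either bracketing of a triple composite is computed by applying this rule to the whole graph. Identities, symmetries, cups, and caps are given by partitions into pairs, each carrying the form of an identity map. Under concatenation this is a $k$-linear compact closed category with a self-duality on each object. Partitions with one block give (i) and (ii). Let $\LL_\Gamma$ be its completion under biproducts and splitting of idempotents.
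\end{proof}

Everything is now in place for the embedding theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a commutative ring. A small Cartesian $k$-reverse differential category embeds into the coKleisli category of a monoidal reverse differential category if and only if it is stable.
\end{theorem}
\begin{proof}
For the $\Rightarrow$ direction, embeddings reflect equations, so Lemma \ref{lem:necessary} applies.

For the $\Leftarrow$ direction, let $\X$ be stable and fix $\Gamma\in\X$. By Lemma \ref{lem:forest}.(i), the products of $\X$ are orthogonal biproducts in $\LL_\Gamma$. Equip $\widehat{\LL}_\Gamma$ with the modality $\Q$. By Lemma \ref{lem:forest}.(ii), the summands of $\Q A$ are indexed by the maps $x:\Gamma\to A$ of $\X$. For $f:A\to B$ in $\X$, define $\F_\Gamma(f):\Q A\to B$ by the components
\[\F_\Gamma(f)_{x,n}=\partial^n[f](x,-,\dots,-).\]
These are symmetric and linear in each argument, and they compose by Fa\`a di Bruno's formula \cite[Section 3]{GL21}. So $\F_\Gamma$ is a functor into the coKleisli category of $\Q$. It preserves the $k$-module structure and the projections.

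We check that it preserves $\D$ and $\R$. For $t:C\times A\to B$ linear in $A$, let $\widetilde t:\Q C\otimes A\to B$ have as its components the higher partial derivatives $\partial_x^nt$ in the first variable. By linearity, the $n$-th derivative of $t$ at $(x,a)$ in the directions $(u_1,a_1),\dots,(u_n,a_n)$ is
\[\partial^n_xt(x;u_1,\dots,u_n;a)+\sum_{i=1}^n\partial_x^{n-1}t(x;u_1,\dots,\widehat{u_i},\dots,u_n;a_i).\]
By \textbf{[PD.2]} and \textbf{[PD.3]}, this is also $\widetilde t\circ\chi\circ\iota_{(x,a),n}$. So $\F_\Gamma(t)=\widetilde t\circ\chi$. Moreover $\widetilde{\D[f]}=\F_\Gamma(f)\circ\dd$, since both have components $\partial^{n+1}[f]$. By Lemma \ref{lem:cyclic}.(ii) and Lemma \ref{lem:forest}.(i), we also have $\widetilde{t^\dagger}=(\widetilde t\,)^{\mathsf T}$. Therefore
\[\F_\Gamma(\D[f])=\F_\Gamma(f)\circ\dd\circ\chi,\qquad\F_\Gamma(\R[f])=(\F_\Gamma(f)\circ\dd)^{\mathsf T}\circ\chi,\]
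which are the formulas \eqref{eq:DR}.

Composing with Corollary \ref{cor:mrdc}, we obtain a structure preserving functor from $\X$ to the coKleisli category of a monoidal reverse differential category $\mathbb M_\Gamma$. It is injective on maps with domain $\Gamma$, since for such a map $\F_\Gamma(f)_{1_\Gamma,0}=f$. The product $\prod_\Gamma\mathbb M_\Gamma$ is a monoidal reverse differential category, and the induced functor into its coKleisli category is an embedding.
\end{proof}

\begin{remark}\label{rem:full}
The embedding cannot in general be full. Let $k\neq0$, and let $\X$ be the stable category of matrices over $k$, in which every map is linear. Suppose that $A$ is the image of $k$ under a full embedding. The coKleisli map $m(x,y,z)=\cup(x,y)\,z$ from $A^3$ to $A$ then comes from a matrix, so
\[m(x,y,z)=m(x,0,0)+m(0,y,0)+m(0,0,z)=0.\]
Differentiating once in each variable gives $\e\otimes\cup\otimes1_A=0$, and by precomposing with $0^!$ we may take $\e$ to be the counit of $\oc A$. The snake equation gives $\e\otimes1_A=0$, and so $\varepsilon=(\e\otimes\varepsilon)\circ\Delta=0$. Thus the identity of $A$ in the coKleisli category is zero, which contradicts faithfulness.
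\end{remark}

\end{document}
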